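\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
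\newcommand{\N}{\mathcal{N}}
\newcommand{\VolC}{\mathrm{Vol}^{\vee}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Additivity of dual mixed volume for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Lam and Xue proved that the dual mixed volume of a sequence of polytopes is additive under mixed subdivisions. We extend this theorem to arbitrary convex bodies, whose dual mixed volume we continue to all real arguments as a distribution. We prove the converse by determining all linear relations among dual mixed volumes. We then show that additivity persists for infinitely many cells if their diameters have a finite sum, and that this condition on the diameters is best possible.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

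\section{Introduction}\label{sec:intro}
Let $\bS=(S_1,\ldots,S_r)$ be a sequence of convex bodies in $\R^d$. For a vector $\x>0$, that is, one with positive entries, put $\x\bS=x_1S_1+\cdots+x_rS_r$. Gao, Lam and Xue \cite{GLX} introduced the \emph{dual mixed volume}
\begin{equation}\label{eq:polar}
m_\bS(\x,\z)=\Vol\big((\x\bS-\z)^\vee\big),
\end{equation}
where ${}^\vee$ is polarity and $\Vol$ is $d!$ times Lebesgue measure. For a sequence $\bP$ of polytopes this is a rational function. Their main result \cite[Theorem 9.4]{GLX} is that
\begin{equation}\label{eq:GLX}
m_\bP(\x,\z)=\sum_k m_{\bQ^{(k)}}(\x,\z)
\end{equation}
for every mixed subdivision $\{\bQ^{(1)},\ldots,\bQ^{(n)}\}$ of $\bP$. They leave the dual mixed volume of general convex bodies open.

For such bodies even the meaning of \eqref{eq:GLX} is a problem. The volume \eqref{eq:polar} is finite only when $\z$ is interior to $\x\bS$, and the cells of a subdivision have disjoint interiors. So at any point at most one term on the right of \eqref{eq:GLX} is a volume, and the others are defined only because $m_\bQ$ is rational.

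In this work we extend \eqref{eq:GLX} to all convex bodies and to infinitely many cells, and we prove its converse. The appropriate notion of subdivision is the following. A finite or countable family of full-dimensional sequences $\bQ^{(k)}$ is a \emph{mixed dissection} of $\bS$ if the indicator functions satisfy
\[
[\x\bS]=\sum_k[\x\bQ^{(k)}]\quad\text{almost everywhere, for every }\x>0.
\]
Mixed subdivisions are mixed dissections \cite{HRS}, \cite[Lemma 9.5]{GLX}. The cells of a mixed dissection, however, may be curved, may have new vertices, and need not meet face to face.

\subsection{Convex bodies}
The function \eqref{eq:polar} extends holomorphically to a tube domain. In Section~\ref{sec:def} we take its boundary value $M_\bS(\x,\z)$, which is a distribution in $\z\in\R^d$ for every $\x\in\R^r$. It equals \eqref{eq:polar} inside $\x\bS$, and for polytopes it equals the rational function of \cite{GLX} away from the poles.

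\subsection{Linear relations}
Our main result (Theorem~\ref{thm:finite}) says that a finite linear combination of the $M_\bS$ vanishes outside finitely many hyperplanes if and only if the same combination of the $[\x\bS]$ vanishes almost everywhere for all $\x>0$. It is enough to check a set of $\x$ of positive measure. In particular, for finitely many sequences of convex bodies, additivity holds \emph{if and only if} they form a mixed dissection.

\subsection{Infinitely many cells}
In Section~\ref{sec:countable} we prove additivity, away from the walls between the cells, for every countable mixed dissection into convex bodies with
\begin{equation}\label{eq:diam}
\sum_k\diam\big(Q^{(k)}_1+\cdots+Q^{(k)}_r\big)<\infty .
\end{equation}
The walls may be dense. For polytopal cells with boundedly many facets, such as fine mixed cells, Section~\ref{sec:rational} gives a statement that does not depend on the walls. Under \eqref{eq:diam}, the series \eqref{eq:GLX} converges absolutely at almost every complex $\z$, and the identity again characterizes mixed dissections. In Section~\ref{sec:sharp} we show that \eqref{eq:diam} is sharp in every dimension $d\geq2$.

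\subsection{Earlier work}
Additivity of the dual volume of polytopes goes back to Filliman \cite{Fil} and Kuperberg \cite{Kup}, and to \cite{ABL} in the language of canonical forms. The polar volume is also a well-known valuation when all bodies contain the origin in their interiors; see \cite{Lud}. Baumbach, Freyer, Weigert and Winter \cite{BFWW} have since applied additivity to scissors congruence, and \cite{GLX2} proves a lattice analogue. Both papers concern finitely many polytopes. In that case the converse of \eqref{eq:GLX} can be read off from iterated residues, and we regard it as essentially known; compare \cite{BD}. The dual volume of a disk appears already in \cite{ABL}. Mazzucchelli and Raman \cite{MR} treat curved regions differently: they keep a rational canonical function and replace the volume by another measure on the dual cone.

\section{The dual mixed volume of convex bodies}\label{sec:def}
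\subsection{Support functions and the Cayley cone}
A \emph{convex body} is a nonempty compact convex set. It is \emph{flat} if its interior is empty. For a sequence $\bS$ we write $S=S_1+\cdots+S_r$, and call $\bS$ \emph{full-dimensional} if $S$ is not flat. We use the sign convention of \cite{GLX}:
\[
h_K(\bv)=-\min_{\y\in K}\ip{\bv,\y},\qquad K^\vee=\{\bv\mid h_K(\bv)\leq1\}.
\]
For arbitrary real or complex $\w=(\x,\z)$ put
\[
h_{\x\bS}=\sum_jx_jh_{S_j},\qquad H_\w(\bv)=h_{\x\bS}(\bv)+\ip{\bv,\z}.
\]
The \emph{Cayley cone} of $\bS$ is the convex cone $C(\bS)=\{(\x,\z)\mid \x\geq0,\ \z\in\x\bS\}\subseteq\R^{r+d}$.

Let $\bS$ be full-dimensional. If the real part of $\w$ is interior to $C(\bS)$, then $H_\w$ has positive real part on the unit sphere. So
\begin{equation}\label{eq:laplace}
m_\bS(\w):=\int_{\R^d}e^{-H_\w(\bv)}\,d\bv=(d-1)!\int_{|\bv|=1}H_\w(\bv)^{-d}\,d\bv
\end{equation}
is holomorphic on the tube of all such $\w$. For real $\w$ the last expression is \eqref{eq:polar} in polar coordinates. For polytopes, integration over each maximal cone $\mathrm{cone}(\bv_1,\ldots,\bv_d)$ of a simplicial refinement of the normal fan $\N(P)$ gives
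\begin{equation}\label{eq:rational}
m_\bP(\w)=\sum\frac{|\det(\bv_1,\ldots,\bv_d)|}{H_\w(\bv_1)\cdots H_\w(\bv_d)}.
\end{equation}
This is the rational function of \cite[Definition 7.1]{GLX}. The refinement may be chosen without new rays. For a single polytope we write $\VolC_\z(P)=m_{(P)}(1,\z)$.

\subsection{The boundary value}
For a Schwartz function $\psi$ on $\R^d$, let $\hat\psi(\bv)=\int e^{-\ii\ip{\bv,\z}}\psi(\z)\,d\z$.

\begin{defin}\label{def:M}
For any sequence $\bS$ of convex bodies and any $\x\in\R^r$, let $M_\bS(\x,\z)$ be the tempered distribution in $\z$ given by
\[
\ip{M_\bS(\x,\cdot),\psi}=\ii^d\int_{\R^d}e^{-\ii h_{\x\bS}(\bv)}\hat\psi(\bv)\,d\bv .
\]
For a single body we write $\omega_K=M_{(K)}(1,\cdot)$. Thus $M_\bS(\x,\cdot)=\omega_{\x\bS}$ for $\x\geq0$.
\end{defin}

By dominated convergence, $M_\bS$ is continuous in $\bS$ for the Hausdorff metric. The next result shows that it is obtained from the volume \eqref{eq:polar} by analytic continuation.

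\begin{prop}\label{prop:bv}
Let $\bS$ be full-dimensional and let $\w_0$ be interior to $C(\bS)$. For each $\x\in\R^r$ we have, as distributions in $\z$,
\[
M_\bS(\x,\z)=\lim_{\epsilon\to0^+}\ii^d\,m_\bS\big(\epsilon\w_0+\ii(\x,\z)\big).
\]
If $\x>0$, then $M_\bS(\x,\z)=\Vol((\x\bS-\z)^\vee)$ on the interior of $\x\bS$. If $\bS=\bP$ consists of polytopes, then for every $\x\in\R^r$ we have $M_\bP(\x,\z)=m_\bP(\x,\z)$ outside the hyperplanes $H_{(\x,\z)}(\bv)=0$, where $\bv$ runs over the rays of $\N(P)$.
\end{prop}
\begin{proof}
Pairing the function under the limit with $\psi$ gives $\ii^d\int e^{-\epsilon H_{\w_0}}e^{-\ii h_{\x\bS}}\hat\psi\,d\bv$, so the formula follows by dominated convergence. With $\w=(\x,\z)$, that function equals
\[
(d-1)!\int_{|\bv|=1}\big(H_\w(\bv)-\ii\epsilon H_{\w_0}(\bv)\big)^{-d}d\bv ,
\]
which tends to \eqref{eq:polar} locally uniformly inside $\x\bS$. For polytopes it equals $m_\bP(\w-\ii\epsilon\w_0)$, because \eqref{eq:rational} is homogeneous of degree $-d$. This tends to $m_\bP(\w)$ locally uniformly outside the stated hyperplanes.
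\end{proof}

Fourier inversion gives $\omega_{\{\p\}}=(2\pi\ii)^d\delta_\p$. More generally, a flat body is invisible outside its affine span.

\begin{lemma}\label{lem:flat}
If an affine function $\ell$ vanishes on $K$, then $\ell\,\omega_K=0$. Hence $\omega_K$ is supported in the affine span of $K$.
\end{lemma}
\begin{proof}
Write $\ell(\z)=b+\ip{\n,\z}$. Then $h_K(\bv+t\n)=h_K(\bv)+tb$, so $(b-\ii\partial_\n)e^{-\ii h_K}=0$. The Fourier transform of $\ell\psi$ is $(b+\ii\partial_\n)\hat\psi$. Now integrate by parts.
\end{proof}

\section{Relations among indicator functions}\label{sec:indicator}
We collect three tools. The equivalence of (1) and (2) below is classical; see the support functions of convex chains in \cite{PK} and the polarity argument of \cite[Theorem IV.1.5]{Bar}. Its proof uses the \emph{Euler characteristic} $\chi$. This is the linear functional on the span of indicator functions of closed convex sets that takes the value $1$ on every nonempty closed convex set \cite[Theorem I.7.4]{Bar}.

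\begin{lemma}\label{lem:exact}
For finitely many convex bodies $L_j$ and real numbers $b_j$, the following are equivalent.
\begin{enumerate}
\item $\sum_jb_j[L_j]=0$ at every point.
\item For all $\bv\in\R^d$ and $c\in\R$, the $b_j$ with $h_{L_j}(\bv)=c$ sum to zero.
\item $\sum_jb_j\omega_{L_j}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiply (1) by the indicator function of $\{\y\mid-\ip{\bv,\y}\geq c\}$ and apply $\chi$. We find that the $b_j$ with $h_{L_j}(\bv)\geq c$ sum to zero for every $c$, which gives (2).

Assume (2) and fix $\z$. The closed convex set $A_j=\{\bv\mid h_{L_j}(\bv)+\ip{\bv,\z}\leq-1\}$ is nonempty exactly when $\z\notin L_j$, and $\sum b_j[A_j]=0$. Applying $\chi$ shows that the $b_j$ with $\z\notin L_j$ sum to zero. Taking $\bv=\zero$ in (2) shows that all the $b_j$ sum to zero, and (1) follows.

Finally, (3) says that the continuous function $\sum b_je^{-\ii h_{L_j}}$ vanishes. Evaluate it at $s\bv$ for $s>0$. As the functions $s\mapsto e^{-\ii cs}$ are linearly independent, (3) is equivalent to (2).
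\end{proof}

Given bodies $K_k$ and a nonempty finite set $J$ of indices, we write $K_J=\bigcap_{k\in J}K_k$.

\begin{lemma}\label{lem:null}
Let $\phi=\sum_{k=1}^na_k[K_k]$, and let $Z$ be the union of the flat bodies among the $K_J$. Then $\phi\cdot[Z]$ is a linear combination of the indicator functions of these flat bodies. If $\phi=0$ almost everywhere on an open set $U$, then $\phi=0$ at every point of $U\setminus Z$.
\end{lemma}
\begin{proof}
The first statement follows by inclusion-exclusion. Let $\p\in U\setminus Z$ and $J=\{k\mid\p\in K_k\}$. We may assume that $J$ is nonempty. Then $K_J$ is not flat, so it meets each ball around $\p$ in a set of positive measure. A small such ball misses the $K_k$ with $k\notin J$, so $\phi$ equals $\phi(\p)$ on that set. Hence $\phi(\p)=0$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $C\subseteq\R^a\times\R^b$ be convex with nonempty interior. For almost every $\x\in\R^a$, the slice of $C$ over $\x$ is empty or has nonempty interior in $\R^b$.
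\end{lemma}
\begin{proof}
The interior of $C$ projects to an open convex set that is dense in the projection of $C$. Every exceptional $\x$ lies on the boundary of this open set, which has measure zero.
\end{proof}

\section{Linear relations and mixed dissections}\label{sec:finite}
Let $\bS^{(k)}$ be sequences of $r$ convex bodies in $\R^d$, and let $a_k\in\R$. Call a vector $\x>0$ \emph{balanced} if $\sum_ka_k[\x\bS^{(k)}]=0$ almost everywhere.

\begin{theorem}\label{thm:finite}
For finitely many sequences $\bS^{(1)},\ldots,\bS^{(n)}$, the following are equivalent.
\begin{enumerate}
\item Every $\x>0$ is balanced.
\item The balanced vectors do not form a set of measure zero.
\item There is a finite product $q(\x,\z)$ of nonzero real affine-linear forms such that, for every $\x\in\R^r$,
\[
\sum_{k=1}^na_kM_{\bS^{(k)}}(\x,\z)=0\qquad\text{on }\{\z\mid q(\x,\z)\neq0\}.
\]
\end{enumerate}
\end{theorem}

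\begin{cor}\label{cor:finite}
Let $\bS,\bQ^{(1)},\ldots,\bQ^{(n)}$ be full-dimensional sequences of convex bodies. Then $M_\bS=\sum_kM_{\bQ^{(k)}}$ outside finitely many hyperplanes of $\R^{r+d}$ if and only if the $\bQ^{(k)}$ form a mixed dissection of $\bS$.
\end{cor}

\begin{remark}
For full-dimensional sequences of polytopes, Proposition~\ref{prop:bv} shows that (3) is the identity $\sum a_km_{\bS^{(k)}}=0$ of rational functions. So Corollary~\ref{cor:finite} contains \eqref{eq:GLX}. Some hyperplanes must be removed, since for instance $\omega_{[0,1]}+\omega_{[1,2]}-\omega_{[0,2]}=2\pi\ii\,\delta_1$. They play the role of the spurious poles in \eqref{eq:GLX}.
\end{remark}

For the converse direction we need a substitute for residues. The following average extracts a face of $K$ from $\omega_K$.

\begin{lemma}\label{lem:average}
Let $\ell$ be a nonconstant real affine function. Then, as distributions,
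\[
\lim_{R\to\infty}\frac1R\int_0^Re^{\ii t\ell}\,\omega_K\,dt=
\begin{cases}\omega_{K\cap\{\ell=0\}}&\text{if }\min_K\ell=0,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Write $\ell(\z)=b+\ip{\n,\z}$, so that $\min_K\ell=b-h_K(\n)$. Let $F$ be the face of $K$ on which $\ell$ is minimal. The Fourier transform of $e^{\ii t\ell}\psi$ is $e^{\ii tb}\hat\psi(\bv-t\n)$, so
\[
\ip{e^{\ii t\ell}\omega_K,\psi}=\ii^d\int e^{\ii tb-\ii h_K(\bv+t\n)}\hat\psi(\bv)\,d\bv .
\]
As $t\to+\infty$, the difference $h_K(\bv+t\n)-th_K(\n)$ tends to the derivative of $h_K$ at $\n$ in the direction $\bv$. This derivative is $h_F(\bv)$ \cite[Theorem 1.7.2]{Sch}. By dominated convergence, the pairing equals $e^{\ii t\min_K\ell}\ip{\omega_F,\psi}+o(1)$. Now average over $t$.
\end{proof}

\begin{prop}\label{prop:converse}
If $T=\sum_{k=1}^na_k\omega_{K_k}$ is supported in a finite union of hyperplanes, then $\sum a_k[K_k]=0$ almost everywhere.
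\end{prop}
\begin{proof}
Since $|\ip{T,\psi}|\leq\sum|a_k|\cdot\|\hat\psi\|_{L^1}$, the distribution $T$ has order at most $d+1$. It is therefore annihilated by any smooth function whose derivatives of order at most $d+1$ vanish on the support of $T$ \cite[Theorem 2.3.3]{Hor}. Let $\ell_1,\ldots,\ell_s$ be affine equations of the hyperplanes, each listed $d+2$ times. Then
\[
(1-e^{\ii t_s\ell_s})\cdots(1-e^{\ii t_1\ell_1})\,T=0\qquad\text{for all }t_1,\ldots,t_s\in\R.
\]
Average over $t_1$ with the other parameters fixed. By Lemma~\ref{lem:average}, this replaces $(1-e^{\ii t_1\ell_1})T$ by $T$ plus a finite linear combination of terms $\omega_L$ with $L$ flat. Repeat with $t_2,\ldots,t_s$. We arrive at $T+\sum_jc_j\omega_{L_j}=0$ with finitely many flat bodies $L_j$. Lemma~\ref{lem:exact} gives $\sum a_k[K_k]=-\sum c_j[L_j]$, and the right side vanishes almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
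Put $T_\x=\sum a_kM_{\bS^{(k)}}(\x,\cdot)$. Clearly (1) implies (2).

Assume (2). For each $J$ such that the cone $C_J=\bigcap_{k\in J}C(\bS^{(k)})$ has empty interior, choose a nonzero linear form $\ell_J(\x,\z)$ vanishing on $C_J$. Let $q$ be the product of these forms. Take a balanced $\x$ that is not exceptional, in the sense of Lemma~\ref{lem:slice}, for any of the remaining $C_J$, and put $K_k=\x\bS^{(k)}$. Then $K_J$ is the slice of $C_J$ over $\x$. If $K_J$ is flat, then $\ell_J$ is defined and $\ell_J(\x,\cdot)$ vanishes on $K_J$. By Lemmas~\ref{lem:null} and~\ref{lem:exact}, $T_\x$ is a linear combination of the $\omega_{K_J}$ with $K_J$ flat. So Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:qT}
q(\x,\cdot)\,T_\x=0 .
\end{equation}
Suppose that $\hat\psi$ has compact support. The Fourier transform of $q(\x,\cdot)\psi$ is then a polynomial in $\x$ whose coefficients are compactly supported functions. By Definition~\ref{def:M}, $\ip{T_\x,q(\x,\cdot)\psi}$ is an entire function of $\x$. Its real zeros do not form a null set, so it vanishes identically. Such $\psi$ are dense in the Schwartz space. Thus \eqref{eq:qT} holds for all $\x\in\R^r$, which proves (3).

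Assume (3). For almost every $\x>0$, no factor of $q(\x,\cdot)$ vanishes identically, so $\x$ is balanced by Proposition~\ref{prop:converse}. The maps $\x\mapsto[\x\bS^{(k)}]\in L^1(\R^d)$ are continuous, and (1) follows.
\end{proof}

\begin{example}
Let $D\subset\R^2$ be the unit disk, and let $D_+$ and $D_-$ be its upper and lower halves. Let $|\z|<1$ and $z_2\neq0$, and put $\rho=\sqrt{1-|\z|^2}$. Splitting the circle in \eqref{eq:laplace} into two halves and using Proposition~\ref{prop:bv}, we find
\[
\omega_{D_+}(\z)=\frac{2}{z_2(1-z_1^2)}+\int_0^\pi\frac{dt}{(1-z_1\cos t-z_2\sin t)^2}
=\frac{2}{z_2\rho^2}+\frac{\pi+2\arctan(z_2/\rho)}{\rho^3}.
\]
Changing the sign of $z_2$ gives $\omega_{D_-}$. Only one of the two is a volume at $\z$, and their sum is $2\pi/\rho^3=\Vol((D-\z)^\vee)$.

Now let $I=[\zero,\e_2]$. The pairs $(D_-,\{\zero\})$, $(D_+,\{\e_2\})$ and $([-\e_1,\e_1],I)$ form a mixed dissection of $(D,I)$. For $\x>0$ and $z_2\neq0,x_2$ we get
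\[
M_{(D,I)}(\x,\z)=\omega_{x_1D_-}(\z)+\omega_{x_1D_+}(\z-x_2\e_2)+\frac{2x_1x_2}{(x_1^2-z_1^2)\,z_2\,(x_2-z_2)} .
\]
\end{example}

\section{Countable additivity}\label{sec:countable}
We now allow infinitely many bodies. If their diameters have a finite sum, then almost every point lies in only finitely many of them, by the Borel--Cantelli lemma.

\begin{theorem}\label{thm:countable}
Let $K_1,K_2,\ldots$ be convex bodies in $\R^d$ and let $a_k\in\R$. Suppose that
\[
\sum_k(1+|a_k|)\diam K_k<\infty\qquad\text{and}\qquad\sum_ka_k[K_k]=0\ \text{ almost everywhere}.
\]
Let $U$ be an open set on which the family $(K_k)$ is locally finite, and which misses the affine span of every flat $K_J$. Then for every $\psi\in C_c^\infty(U)$ the series $\sum_ka_k\ip{\omega_{K_k},\psi}$ converges absolutely, and its sum is zero.
\end{theorem}

For a mixed dissection and $\x>0$, the \emph{walls} are the affine spans of the intersections $\x\bQ^{(k)}\cap\x\bQ^{(l)}$ with $k\neq l$. Let $W_\x$ be the smallest closed set that contains the walls and the points at which the cells fail to be locally finite. We have $\diam\x\bQ\leq(\max_jx_j)\diam Q$. Applying the theorem to $\x\bS$ and the cells therefore gives the following.

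\begin{cor}\label{cor:countable}
Let $\{\bQ^{(k)}\}$ be a mixed dissection of $\bS$ that satisfies \eqref{eq:diam}. Then for every $\x>0$,
\[
M_\bS(\x,\z)=\sum_kM_{\bQ^{(k)}}(\x,\z)\qquad\text{as distributions on }\R^d\setminus W_\x .
\]
\end{cor}

\subsection{Sweeping by a hyperplane}
To prove Theorem~\ref{thm:countable} we move a hyperplane across the bodies. The part of a body that has been swept contributes an absolutely continuous function of time, and at almost every time the hyperplane meets only finitely many bodies.

Fix a test function $\psi$ and a unit vector $\n$, and let $\Pi_t=\{\y\mid\ip{\n,\y}=t\}$. For a convex body $K$, let $[t_0,t_1]$ be the range of $\ip{\n,\cdot}$ on $K$. For $t\in[t_0,t_1]$ put
\[
K_{\leq t}=\{\y\in K\mid\ip{\n,\y}\leq t\},\qquad g_K(t,\bv)=h_{K\cap\Pi_t}(\bv).
\]
As a function of $t$, $g_K$ is concave and upper semicontinuous. It is therefore continuous, and so absolutely continuous, on $[t_0,t_1]$. Let $g_K'$ be its right derivative, and define
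\[
D_K(t,\bv)=-\ii\max\big(g_K'(t,\bv),0\big)\,e^{-\ii g_K(t,\bv)},\qquad
\Delta_K(t)=\ii^d\int D_K(t,\bv)\hat\psi(\bv)\,d\bv
\]
for $t_0<t<t_1$. For all other $t$ we set $D_K=0$ and $\Delta_K=0$.

\begin{lemma}\label{lem:sweep}
The function $\Delta_K$ is defined almost everywhere, and $\|\Delta_K\|_{L^1}\leq c_\psi\diam K$, where $c_\psi=\int|\bv||\hat\psi(\bv)|\,d\bv$. For $t\in[t_0,t_1]$,
\begin{equation}\label{eq:sweep}
\ip{\omega_{K_{\leq t}},\psi}-\ip{\omega_{K\cap\Pi_{t_0}},\psi}=\int_{t_0}^t\Delta_K(s)\,ds .
\end{equation}
If the support of $\psi$ misses the affine span of $K$, then $\Delta_K=0$ almost everywhere.
\end{lemma}
\begin{proof}
Fix $\bv$ and let $G(t)=h_{K_{\leq t}}(\bv)=\max_{s\leq t}g_K(s,\bv)$. By concavity, $G$ agrees with $g_K$ until $g_K$ reaches its maximum, and is constant afterwards. Hence
\[
e^{-\ii G(t)}-e^{-\ii G(t_0)}=\int_{t_0}^tD_K(s,\bv)\,ds,\qquad
\int|D_K(s,\bv)|\,ds=G(t_1)-G(t_0)\leq|\bv|\diam K .
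\]
Fubini's theorem gives the bound and \eqref{eq:sweep}. Under the last hypothesis, the left side of \eqref{eq:sweep} vanishes for all $t$ by Lemma~\ref{lem:flat}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $A\subseteq\R$ be measurable. Suppose that a finite sum $\sum b_j[L_j]$ vanishes at every point of $\Pi_t$ for all $t\in A$. Then $\sum b_j\Delta_{L_j}=0$ almost everywhere on $A$.
\end{lemma}
\begin{proof}
Fix $\bv$ and write $g_j=g_{L_j}(\cdot,\bv)$. Remove from $A$ the endpoints of the domains of the $g_j$, the points where some $g_j$ is not differentiable, and the isolated points of the sets $\{g_j=g_l\}$. Only countably many points are removed. At each remaining $t$, the equality $g_j(t)=g_l(t)$ implies $g_j'(t)=g_l'(t)$. Thus, among the $L_j$ that meet $\Pi_t$, the number $D_{L_j}(t,\bv)$ depends only on $h_{L_j\cap\Pi_t}(\bv)$. Lemma~\ref{lem:exact}, applied to the bodies $L_j\cap\Pi_t$, gives $\sum b_jD_{L_j}(t,\bv)=0$. The claim follows by Fubini's theorem.
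\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Choose $\n$ so that $\ip{\n,\cdot}$ has a unique minimizer $\p_k$ on each $K_k$. This is possible because the minimizer is unique whenever $h_{K_k}$ is differentiable at $\n$, and convex functions are differentiable almost everywhere. By \eqref{eq:sweep},
\begin{equation}\label{eq:split}
\ip{\omega_{K_k},\psi}=(2\pi\ii)^d\psi(\p_k)+\int_\R\Delta_{K_k}(t)\,dt .
\end{equation}
Only finitely many $\psi(\p_k)$ are nonzero, and $\sum|a_k|\,\|\Delta_{K_k}\|_{L^1}<\infty$. This proves absolute convergence. We show that each of the two terms in \eqref{eq:split} contributes zero.

\emph{The integrals.} Let $A_N$ be the set of $t$ such that
\begin{itemize}
\item $\Pi_t$ misses $K_k$ for all $k>N$;
\item $\sum a_k[K_k]=0$ almost everywhere on $\Pi_t$;
\item whenever $K_J$ has nonempty interior, $K_J\cap\Pi_t$ is empty or has nonempty interior in $\Pi_t$.
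\end{itemize}
The set of $t$ for which $\Pi_t$ meets $K_k$ has measure at most $\diam K_k$. By the Borel--Cantelli lemma, Fubini's theorem and Lemma~\ref{lem:slice}, almost every $t$ lies in some $A_N$.

Let $\phi_N=\sum_{k\leq N}a_k[K_k]$, and let $Z_N$ be the union of the flat $K_J$ with $J\subseteq\{1,\ldots,N\}$. By Lemma~\ref{lem:null} we can write $\phi_N\cdot[Z_N]=\sum c_J[K_J]$, with the sum over these flat bodies. For $t\in A_N$, the same lemma applied inside $\Pi_t$ shows that $\phi_N$ vanishes on $\Pi_t\setminus Z_N$. So $\phi_N-\sum c_J[K_J]$ vanishes on $\Pi_t$. For almost every $t\in A_N$, Lemma~\ref{lem:local} and the last statement of Lemma~\ref{lem:sweep} now give
\[
\sum_{k}a_k\Delta_{K_k}(t)=\sum_{k\leq N}a_k\Delta_{K_k}(t)=\sum_Jc_J\Delta_{K_J}(t)=0 .
\]
Therefore $\sum a_k\int\Delta_{K_k}=0$.

\emph{The point masses.} It suffices to show, for each $\p\in U$, that the $a_k$ with $\p_k=\p$ sum to zero. Choose a neighborhood of $\p$ in $U$ that meets only the finitely many $K_k$ containing $\p$, and a closed ball $B$ centered at $\p$ inside it. No flat $K_J$ meets $U$, so Lemma~\ref{lem:null} gives $\sum a_k[K_k\cap B]=0$ everywhere. By Lemma~\ref{lem:exact}, the $a_k$ for which $\p$ minimizes $\ip{\n,\cdot}$ on $K_k\cap B$ sum to zero. A local minimum of a linear function on a convex set is global, so these are exactly the $a_k$ with $\p_k=\p$.
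\end{proof}

\subsection{Pointwise convergence}
For polytopes the series can be summed at individual points. No bound on the number of facets is needed.

\begin{cor}\label{cor:pointwise}
In Theorem~\ref{thm:countable}, suppose that the $K_k$ are full-dimensional polytopes. Then $\sum_ka_k\VolC_\z(K_k)=0$, with absolute convergence, at every $\z$ outside the closure of the union of their facet hyperplanes.
\end{cor}
\begin{proof}
Let $U$ be the set of these $\z$. Every flat $K_J$ lies in a facet of some $K_k$, and the family is locally finite on $U$ because the diameters tend to zero. So Theorem~\ref{thm:countable} applies to $U$. By Proposition~\ref{prop:bv}, it remains to prove that the series converges absolutely and locally uniformly on $U$.

Let $P$ be a full-dimensional polytope of diameter $\delta$ whose facet hyperplanes have distance at least $\eta>4\delta$ from $\z$. Translating $P$ and $\z$, assume that $\zero\in P$. Let $f(s)=m_{(P)}(s,\z)$, written as in \eqref{eq:rational} with unit facet normals $\bv$. For complex $|s|\leq\eta/(4\delta)$ we have
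\[
|sh_P(\bv)+\ip{\bv,\z}|\geq\eta-|s-1|\delta\geq\eta/2 .
\]
The numerators in \eqref{eq:rational} are normalized volumes of nonoverlapping simplices in the unit ball, so their sum is at most a constant $c_d$. Thus $|f|\leq c_d(2/\eta)^d$ on this disk. Since $M_{(P)}(0,\cdot)=\omega_{\{\zero\}}$, Proposition~\ref{prop:bv} gives $f(0)=0$. By the Schwarz lemma,
\[
|\VolC_\z(P)|=|f(1)|\leq2^{d+2}c_d\,\eta^{-d-1}\diam P .
\]
On a compact subset of $U$, this bound holds with a fixed $\eta$ for all but finitely many $K_k$.
\end{proof}

\section{Infinite sums of rational functions}\label{sec:rational}
The results of Section~\ref{sec:countable} say nothing when the walls are dense. For polytopes we avoid this by taking $\z$ complex, and we also recover the converse.

A \emph{flag} of a full-dimensional polytope $P\subset\R^d$ is a chain of faces $\F=(F_1\subset\cdots\subset F_d=P)$ with $\dim F_j=j$. Let $\Lambda(P)$ be the sum, over all flags, of the length of the edge $F_1$. If $P$ has $N$ facets, then $\Lambda(P)\leq N^{d-1}\diam P$.

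\begin{theorem}\label{thm:rational}
Let $\bP^{(1)},\bP^{(2)},\ldots$ be full-dimensional sequences of $r$ polytopes, all contained in a fixed ball, and suppose that $\sum_k|a_k|\Lambda(P^{(k)})<\infty$. Then for every $\x\in\R^r$ the series
\begin{equation}\label{eq:series}
\sum_ka_k\,m_{\bP^{(k)}}(\x,\z)
\end{equation}
converges absolutely for almost every $\z\in\CC^d$. The following are equivalent.
\begin{enumerate}
\item Every $\x>0$ is balanced.
\item The balanced vectors do not form a set of measure zero.
\item For every $\x\in\R^r$, the sum \eqref{eq:series} is zero for almost every $\z\in\CC^d$.
\end{enumerate}
\end{theorem}

In a mixed dissection of $\bP$ we have $Q^{(k)}_j\subseteq P_j$, as one sees by letting $\x\to\e_j$. Moreover a fine mixed cell, being a product of simplices, has at most $2d$ facets. So any mixed dissection into fine mixed cells that satisfies \eqref{eq:diam} expands $m_\bP$ as a series in the monomials of \cite[Proposition 8.4]{GLX}.

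\subsection{An expansion over flags}
We expand $[\x\bP]$ and $m_\bP$ with the same coefficients. These coefficients are local versions of Hadwiger's invariants \cite{Had}. A formula in terms of edges for the leading part of $\VolC_\z(P)$ at infinity is given in \cite{BFWW}.

Let $\pi_j$ be the projection to the first $j$ coordinates. After a generic rotation, $\pi_j$ is injective on the affine span of every $j$-dimensional face of every $P^{(k)}$. Let $\bP$ be one of the sequences. For $\x>0$ the polytope $\x\bP$ has normal fan $\N(P)$, and its vertices depend linearly on $\x$. Each face $F$ of $P$ corresponds to a parallel face $F(\x)$ of $\x\bP$.

Fix a flag $\F$ of $P$. For $2\leq j\leq d$, the affine span of $\pi_j(F_{j-1}(\x))$ is the zero set of a real linear form
\[
\lambda_j(\x,\z)=z_j-\tau_j(\x,z_1,\ldots,z_{j-1}).
\]
Put $\lambda_\F=(\lambda_2,\ldots,\lambda_d)$. Let $\epsilon_\F$ be the product over $j$ of the sign of $\lambda_j$ on the relative interior of $F_j(\x)$; it does not depend on $\x>0$. Write $\pi_1(F_1(\x))=[\alpha(\x),\beta(\x)]$ with linear forms $\alpha$ and $\beta$. With $\theta=[\R_{>0}]$, define for all $\x\in\R^r$
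\[
f_\F(\x,t)=\epsilon_\F\big(\theta(t-\alpha(\x))-\theta(t-\beta(\x))\big).
\]
The coefficients of $\beta-\alpha$ are nonnegative and sum to at most the length of $F_1$. Hence
\begin{equation}\label{eq:L1}
\sum_\F\|f_\F(\x,\cdot)\|_{L^1}\leq\Lambda(P)\max_j|x_j| .
\end{equation}

\begin{lemma}\label{lem:flags}
For $\x>0$ and almost every $\y\in\R^d$,
\begin{equation}\label{eq:flag1}
[\x\bP](\y)=\sum_\F f_\F(\x,y_1)\prod_{j=2}^d\theta(\lambda_j(\x,\y)).
\end{equation}
For $\x\in\R^r$ and $z_1\notin\R$,
\begin{equation}\label{eq:flag2}
m_\bP(\x,\z)=-\sum_\F\left(\int_\R\frac{f_\F(\x,t)}{(z_1-t)^2}\,dt\right)\prod_{j=2}^d\frac1{\lambda_j(\x,\z)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $j\geq2$, and let $G\subset\R^j$ be a full-dimensional polytope with no facet parallel to the last axis. A prime will denote the projection that forgets the last coordinate. Each facet $F$ gives an inequality $\epsilon_F\lambda_F\geq0$ for $G$, where $\epsilon_F=\pm1$ and $\lambda_F(\z)=z_j-\tau_F(\z')$. We claim that
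\begin{equation}\label{eq:recursion}
[G](\y)=\sum_F\epsilon_F[F'](\y')\,\theta(\lambda_F(\y))\ \text{ a.e.},\qquad
\VolC_\z(G)=\sum_F\epsilon_F\frac{\VolC_{\z'}(F')}{\lambda_F(\z)} .
\end{equation}
The first identity records where a generic line parallel to the last axis enters and leaves $G$.

The second is the residue recursion for canonical forms \cite{ABL}, which we check with its signs. Scale the inner normals $\bv_F$ so that $h_{G-\z}(\bv_F)=\epsilon_F\lambda_F(\z)$. For generic $\z'$, the sum \eqref{eq:rational} has only simple poles in $z_j$ and vanishes at infinity. So it suffices to compute the residue at $\lambda_F=0$, to which only cones containing $\bv_F$ contribute. Subtract multiples of $\bv_F$ from their other generators to make the last coordinates zero. This changes neither the determinants nor the values of the linear factors on $\lambda_F=0$. The resulting cones in $\R^{j-1}$ form a simplicial refinement of $\N(F')$, so the residue is $\epsilon_F\VolC_{\z'}(F')$.

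Apply \eqref{eq:recursion} to $G=\pi_j(F_j(\x))$ for $j=d,\ldots,2$. In dimension one we have
\[
\VolC_z([\alpha,\beta])=\frac1{z-\alpha}-\frac1{z-\beta}=-\int_\alpha^\beta\frac{dt}{(z-t)^2}.
\]
This proves both formulae for $\x>0$. Both sides of \eqref{eq:flag2} are rational in $(\x,\z)$, so it holds for all $\x$.
\end{proof}

\subsection{Linear independence}
Call a tuple $\lambda=(\lambda_1,\ldots,\lambda_s)$ of affine functions of $u_1,\ldots,u_s$ \emph{triangular} if $\lambda_j=u_j-\tau_j(u_1,\ldots,u_{j-1})$ for all $j$.

\begin{lemma}\label{lem:indep}
Let $\lambda$ run over a countable family of triangular tuples with complex coefficients, and let $\sum|c_\lambda|<\infty$. Then $\sum c_\lambda/(\lambda_1\cdots\lambda_s)$ converges absolutely almost everywhere on $\CC^s$. If the tuples are distinct and the sum vanishes almost everywhere, then every $c_\lambda$ is zero. The same holds for real tuples and the series $\sum c_\lambda\theta(\lambda_1)\cdots\theta(\lambda_s)$ on $\R^s$.
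\end{lemma}
\begin{proof}
For every $\tau\in\CC$, the integral of $|u-\tau|^{-1}$ over the disk $|u|<R$ is at most $2\pi R$. Integrating in the order $u_s,\ldots,u_1$, we see that the integral of $|\lambda_1\cdots\lambda_s|^{-1}$ over the polydisk of radius $R$ is at most $(2\pi R)^s$. This proves convergence.

For independence we use induction on $s$, the case $s=0$ being trivial. Collect the terms with the same last entry, and write the sum as $\sum_\tau b_\tau(u')/(u_s-\tau(u'))$ with $u'=(u_1,\ldots,u_{s-1})$. For almost every $u'$, the numbers $b_\tau(u')$ are summable, the points $\tau(u')$ are distinct, and the sum vanishes for almost every $u_s$. Applying $\partial/\partial\bar u_s$ gives $\pi\sum_\tau b_\tau(u')\delta_{\tau(u')}=0$. So each $b_\tau$ vanishes almost everywhere, and the induction hypothesis applies to it. In the real case, apply $\partial/\partial u_s$ instead.
\end{proof}

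\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Expand each term by Lemma~\ref{lem:flags}. The integral in \eqref{eq:flag2} has modulus at most $\|f_\F(\x,\cdot)\|_{L^1}/|\mathrm{Im}\,z_1|^2$. By \eqref{eq:L1} and Lemma~\ref{lem:indep}, the two resulting series over the pairs $(k,\F)$ converge absolutely almost everywhere. In particular \eqref{eq:series} does.

For each tuple $\lambda$ of linear forms, let $f_\lambda$ be the sum of $a_kf_\F$ over all $k$ and all flags $\F$ of $P^{(k)}$ with $\lambda_\F=\lambda$. Then $f_\lambda(\x,\cdot)$ is integrable and has compact support. Almost everywhere we have
\begin{align}
\sum_ka_k[\x\bP^{(k)}](\y)&=\sum_\lambda f_\lambda(\x,y_1)\prod_{j=2}^d\theta(\lambda_j(\x,\y))&&(\x>0),\label{eq:sum1}\\
\sum_ka_km_{\bP^{(k)}}(\x,\z)&=-\sum_\lambda\left(\int\frac{f_\lambda(\x,t)}{(z_1-t)^2}\,dt\right)\prod_{j=2}^d\frac1{\lambda_j(\x,\z)}&&(\x\in\R^r).\label{eq:sum2}
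\end{align}
The moment $\mu_{\lambda,n}(\x)=\int t^nf_\lambda(\x,t)\,dt$ is a convergent sum of the polynomials $a_k\epsilon_\F(\beta^{n+1}-\alpha^{n+1})/(n+1)$. These have degree at most $n+1$, so $\mu_{\lambda,n}$ is a polynomial in $\x$. If all the $\mu_{\lambda,n}$ are zero, then $f_\lambda(\x,\cdot)=0$ almost everywhere for all $\lambda$ and $\x$, and both (1) and (3) follow. As (1) implies (2), it remains to show that each of (2) and (3) forces all the $\mu_{\lambda,n}$ to vanish on a set that is not null.

For almost every $\x$, distinct tuples $\lambda$ remain distinct as functions of $\z$. For such $\x$ and all but countably many $z_1$, they are distinct triangular tuples in $z_2,\ldots,z_d$. If such an $\x$ is balanced, then \eqref{eq:sum1} and Lemma~\ref{lem:indep} give $f_\lambda(\x,\cdot)=0$ almost everywhere. This settles the case (2). If (3) holds, then \eqref{eq:sum2} and Lemma~\ref{lem:indep} show that $\int f_\lambda(\x,t)(z_1-t)^{-2}dt=0$ for almost every $z_1\in\CC$. Expanding at $z_1=\infty$ gives $\mu_{\lambda,n}(\x)=0$ for all $n$.
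\end{proof}

\section{Sharpness of the diameter condition}\label{sec:sharp}
Let $\varphi:\R_{>0}\to\R_{>0}$ be nondecreasing. Can \eqref{eq:diam} be replaced by $\sum\varphi(\diam Q^{(k)})<\infty$? If $\liminf_{t\to0}\varphi(t)/t>0$, then this condition implies \eqref{eq:diam}. For every other $\varphi$ the answer is no, already for $r=1$. We assume $d\geq2$, since \eqref{eq:diam} is automatic on the line.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$ and $\liminf_{t\to0}\varphi(t)/t=0$. There is a dissection of $[0,1]^d$ into boxes and simplices $Q_k$ with $\sum\varphi(\diam Q_k)<\infty$, such that $\sum\VolC_\z(Q_k)$ converges absolutely at no point of $\CC^d$. Moreover, a subseries tends to $-\infty$ uniformly on a real ball that misses all facet hyperplanes.
\end{theorem}

Thus the convergence asserted in Theorem~\ref{thm:countable}, Corollary~\ref{cor:pointwise} and Theorem~\ref{thm:rational} fails for this dissection.

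\begin{proof}
Since $\varphi$ is nondecreasing, we can choose powers $1=\delta_0>\delta_1>\cdots$ of $1/2$ with $\sum_n\varphi(\sqrt d\,\delta_n)/\delta_n<\infty$. Let $B_n=[0,1]\times[0,\delta_n]^{d-1}$. Cut $B_n$ along the hyperplanes $y_1\in(\delta_n/2)\mathbb Z$ and $y_j\in\{\delta_{n+1},\delta_n/2\}$ for $j\geq2$, and keep the boxes not contained in $B_{n+1}$. There are at most $2\cdot3^{d-1}/\delta_n$ of them, each of diameter at most $\sqrt d\,\delta_n$. Those in $[0,1]\times[\delta_n/2,\delta_n]^{d-1}$ are $2/\delta_n$ cubes of side $s=\delta_n/2$. Cut each of these cubes $\p+[0,s]^d$ into $d!$ simplices according to the order of the coordinates of $\y-\p$. Taken over all $n$, the pieces dissect the unit cube, and $\sum\varphi(\diam Q_k)<\infty$.

Each of the small cubes contains the simplex $Q=\p+\{0\leq y_1\leq\cdots\leq y_d\leq s\}$. With $u=\z-\p$, formula \eqref{eq:rational} gives
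\[
\VolC_\z(Q)=\frac{s}{u_1(u_2-u_1)\cdots(u_d-u_{d-1})(s-u_d)} .
\]
For $\z$ in a bounded set the denominators are bounded, while the numerators add up to $1$ for each $n$. So the series never converges absolutely.

Every facet hyperplane has the form $y_j=c$ or $y_j-y_l=c$ with $|c|\leq1$. These miss the ball of radius $1/4$ around $(2,4,\ldots,2d)$. On that ball the factor $s-u_d$ is negative and the others are positive. Hence the displayed terms sum to $-\infty$ uniformly.
\end{proof}

Without \eqref{eq:diam}, the series can also converge absolutely to the wrong value.

\begin{example}
Let $P=\conv(\zero,\e_1,\e_2)$. Remove the square $[0,\frac12]^2$ and repeat in each of the two remaining triangles. This dissects $P$ into $2^{n-1}$ squares of side $2^{-n}$ for $n\geq1$, so $\sum(\diam Q_k)^s<\infty$ for every $s>1$. Near $\z=(2,2)$, which is far from all facet hyperplanes, the dual volume of a square is the product of the dual volumes of two intervals. Therefore
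\[
\sum_k\VolC_\z(Q_k)=\int_P\frac{d\y}{(z_1-y_1)^2(z_2-y_2)^2}>0,\qquad\text{whereas}\qquad
\VolC_\z(P)=\frac1{z_1z_2(1-z_1-z_2)}<0 .
\]
\end{example}

\section{Further directions}\label{sec:further}
A relation among rational functions that holds on one open set holds everywhere. For curved bodies, Proposition~\ref{prop:converse} requires the relation to hold outside finitely many hyperplanes.

\begin{question}
If a finite sum $\sum a_k\omega_{K_k}$ vanishes on a dense open set, must $\sum a_k[K_k]$ vanish almost everywhere?
\end{question}

Corollary~\ref{cor:pointwise} puts no restriction on the combinatorics of the cells, while Theorem~\ref{thm:rational} weights each cell by its flags. For $d=2$ there is no difference, since $\Lambda(P)$ is the perimeter of $P$.

\begin{question}
Let $d\geq3$. For a mixed dissection into polytopes with unboundedly many facets, does \eqref{eq:diam} alone imply \eqref{eq:GLX} at almost every complex $\z$?
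\end{question}

\end{document}
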